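\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the Gumbel limit for kernel density\\
estimates of time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Wu (2010) that the maximum
deviation of a kernel density estimate of a stationary process is
asymptotically Gumbel. The observations are lifted to a planar Poisson
process, in which the sample consists of the points under a random curve.
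Dependence then enters through a single variance bound for that curve, and no
blocking or $m$-dependent approximation is needed. One of the two dependence
conditions of Liu and Wu is removed, which extends their result to the whole
range of long-memory exponents. The other is printed with $\log n$ in place
of $1/\log n$. An example shows that this correction is necessary and that
the corrected rate is sharp.
\end{abstract}

\section{Introduction}

Let $\varepsilon_i$, $i\in\mathbb{Z}$, be independent and identically
distributed (i.i.d.), and consider the stationary process
\begin{equation}\label{eq:model}
X_i=G(\xi_i),\qquad \xi_i=(\ldots,\varepsilon_{i-1},\varepsilon_i),
\end{equation}
with $G$ measurable. Given a kernel $K\ge0$ with $\int K=1$ and a bandwidth
$b=b_n$, the marginal density $f$ is estimated by
\[
f_n(x)=\frac1{nb}\sum_{k=1}^nK\Bigl(\frac{X_k-x}{b}\Bigr).
\]
Simultaneous confidence bands for $f$ on an interval $[l,u]$ rest on the limit
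law of
\begin{equation}\label{eq:Delta}
\Delta_n=\sup_{l\le x\le u}\frac{\sqrt{nb}}{\sqrt{\lambda_Kf(x)}}\,
|f_n(x)-\E f_n(x)|,\qquad\text{where }\lambda_K=\int K^2.
\end{equation}

For i.i.d.\ observations, Bickel and Rosenblatt (1973) showed that this law is
Gumbel; see also Rosenblatt (1976). Neumann (1998) treated exponentially
$\beta$-mixing processes by pairing the data with an i.i.d.\ sample. Liu and
Wu (2010) answered a question of Fan and Yao (2003) by proving the Gumbel
limit under conditions on physical dependence measures, which allow long
memory. Their proof approximates the summands by $m$-dependent ones, forms big
and small blocks in both time and space, truncates, applies a multivariate
Gaussian approximation, and compares Bonferroni expansions term by term. At
the end it invokes the theorem for i.i.d.\ data.

Here we shall show that none of these steps is needed. Let $q_k$ be the
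conditional density of $X_k$ given the past, let $\tau_k$ be independent
standard exponential variables, and put $L_n=\sum_{k\le n}\tau_kq_k$. Whatever
the strength of the dependence, the points $(X_k,L_k(X_k))$ form a homogeneous
Poisson process, and the first $n$ of them lie under the graph of $L_n$. The
points under the graph of $nf$ give a Poisson sample with intensity $nf$. The
two samples differ only by points between the two graphs. A variance bound
shows that there are too few of these to affect the limit.

This way of using a Poisson process is not new. In density estimation it is
due to Neumann (1998), which is the closest earlier work. It is also the
method of soft local times of Popov and Teixeira (2015). De Bernardini,
Gallesco and Popov (2018) used that method to compare Markov chains with
i.i.d.\ sequences, and Pr\'evost, Rodriguez and Sousi (2023) inverted it,
building the Poisson process from the chain as we do. The variance bound is
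essentially Lemma~4.1(i) of Liu and Wu (2010), where it controls a remainder
term. Our contribution is the observation that, in the Poisson picture, this
bound alone carries the theorem. No mixing condition, exponential inequality
for dependent sums or auxiliary i.i.d.\ sample is required.

Both ingredients are proved in full below. We quote two substantial results,
stated in Section~\ref{sec:poisson}: the strong approximation of a Poisson
process by Brownian motion, and the limit law for the maximum of a stationary
Gaussian process. They are the tools of the i.i.d.\ case, and neither refers
to the process (\ref{eq:model}). We obtain Theorems 2.1, 2.2 and 2.3(i) of Liu
and Wu (2010), with the correction explained in Section~\ref{sec:sharp}. Their
half-normal limit and their regression results are not treated.

Section~\ref{sec:main} states the results. The theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:example}, which is not needed for
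them, verifies the example.

\section{Main results}\label{sec:main}

We use the physical dependence measure of Wu (2005). Write
$\|W\|_p=(\E|W|^p)^{1/p}$ for $p>0$. Let $\xi_n'$ be $\xi_n$ with
$\varepsilon_0$ replaced by an independent copy, let $X_n'=G(\xi_n')$, and set
\[
\theta_{n,p}=\|X_n-X_n'\|_p ,
\]
so that $\theta_{n,p}=0$ for $n<0$. With $p'=\min(p,2)$, define
\[
\Theta_n=\sum_{i\le n}\theta_{i,p'}^{p'/2}
\qquad\text{and}\qquad
\Z_n=\sum_{k=-n}^\infty(\Theta_{n+k}-\Theta_k)^2 .
\]
The numbers $l<u$ are fixed throughout, and $f$ is the continuous version of
the density.

\subsection{Kernel density estimates}

The first theorem concerns processes with an additive innovation,
\begin{equation}\label{eq:add}
X_n=a_0\varepsilon_n+g(\xi_{n-1}),\qquad a_0\ne0,
\end{equation}
where $g$ is measurable. The conditions are numbered as in Liu and Wu (2010).

\medskip\noindent
(C1). $b\log n\to0$ and $nb/\log^3n\to\infty$.

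\medskip\noindent
(C2). For some $p>0$, $\|X_1\|_p<\infty$ and
\begin{equation}\label{eq:Z}
\Z_nb\,n^{-1}=o(1/\log n).
\end{equation}

\noindent
(C3). $\varepsilon_1$ has a positive density $f_\varepsilon$, and
$f_\varepsilon$, $f_\varepsilon'$, $f_\varepsilon''$ are bounded.

\medskip\noindent
(C4). $K$ is Lipschitz on $[-A,A]$ and vanishes outside this interval.

\medskip
Put $K_1=[K^2(-A)+K^2(A)]/(2\lambda_K)$,
$K_2=\int_{-A}^A(K')^2/(2\lambda_K)$, $\bar b=b/(u-l)$ and
$\kappa_n=(2\log\bar b^{-1})^{1/2}$. Let
\[
d_n=\kappa_n+\frac1{\kappa_n}\times
\begin{cases}
\log(K_1/\pi^{1/2})+\frac12\log\log\bar b^{-1}, & K_1>0,\\[3pt]
\log\bigl(K_2^{1/2}/(2^{1/2}\pi)\bigr), & K_1=0.
\end{cases}
\]

\begin{theorem}\label{th:1}
If $X_n$ satisfies (\ref{eq:add}) and \textup{(C1)--(C4)} hold, then
\begin{equation}\label{eq:gumbel}
\Pb\bigl(\kappa_n(\Delta_n-d_n)\le z\bigr)\to e^{-2e^{-z}},\qquad z\in\R.
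\end{equation}
\end{theorem}

Conditions (C1) and (C4) are weaker than their counterparts in Liu and Wu
(2010), and (C3) is the same. Those authors require
\begin{equation}\label{eq:LWb}
n^{-\delta_1}=O(b)\quad\text{and}\quad b=O(n^{-\delta_2})
\qquad\text{for some }0<\delta_2\le\delta_1<1 .
\end{equation}
Their (C2) also contains the assumption
\begin{equation}\label{eq:Psi}
\Psi_{n,p'}=O(n^{-\gamma})\qquad\text{for some }\gamma>\delta_1/(1-\delta_1),
\end{equation}
where $\Psi_{n,p}$ is defined like $\theta_{n,p}$ but with all
$\varepsilon_i$, $i<0$, replaced by independent copies. This assumption serves
the $m$-dependent approximation, and we do not need it.

For the general process (\ref{eq:model}), let $q_k$ be the conditional density
of $X_k$ given $\xi_{k-1}$. The conditions below are those of Liu and Wu
(2010).

\medskip\noindent
(C2)$'$. For some $p>0$ and $0<\rho<1$, $\|X_1\|_p<\infty$ and
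$\theta_{n,p}=O(\rho^n)$.

\medskip\noindent
(C3)$'$. $f$ is positive, and $\sup_x[q_k(x)+|q_k'(x)|+|q_k''(x)|]\le B$
almost surely for some constant $B$.

\begin{theorem}\label{th:2}
The convergence (\ref{eq:gumbel}) holds for the process (\ref{eq:model})
whenever \textup{(C1)}, \textup{(C2)$'$}, \textup{(C3)$'$} and \textup{(C4)}
are satisfied.
\end{theorem}

Next consider the long-memory linear process
\begin{equation}\label{eq:lrd}
X_n=\sum_{j=0}^\infty a_j\varepsilon_{n-j},\qquad
a_0=1,\quad a_j=j^{-\beta}\ell(j)\ \ (j\ge1),\quad 1/2<\beta<1,
\end{equation}
with $\ell$ slowly varying, $\E\varepsilon_1=0$ and $\E\varepsilon_1^2=1$.

\begin{theorem}\label{th:3}
Assume (\ref{eq:lrd}), \textup{(C1)}, \textup{(C3)} and \textup{(C4)}. If
$b^{1/2}n^{1-\beta}\ell(n)=o(\log^{-1/2}n)$, then (\ref{eq:gumbel}) holds.
\end{theorem}

Theorem 2.3(i) of Liu and Wu (2010) assumes in addition that
$\delta_1/(1-\delta_1)<\beta-1/2$, which for $b=n^{-\delta}$ confines it to
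$\beta>\sqrt3/2$. Theorem~\ref{th:3} covers every $\beta\in(1/2,1)$ and every
$\delta\in(2-2\beta,1)$.

\subsection{The rate in condition (C2)}\label{sec:sharp}

In Liu and Wu (2010), condition (\ref{eq:Z}) is printed as
$\Z_nbn^{-1}=o(\log n)$. This is evidently a misprint. Their Lemma~4.1 bounds
a remainder by $O_\Pb\{(\Z_nb/n)^{1/2}\}$, and their proof needs that
remainder to be $o_\Pb(1/\kappa_n)$. Moreover, the bandwidth condition of
their Theorem 2.3(i) corresponds to (\ref{eq:Z}). The next result shows that
the statement as printed is false. Even $O(1/\log n)$ cannot be allowed in
(\ref{eq:Z}).

\begin{proposition}\label{prop}
In (\ref{eq:lrd}), let $\varepsilon_i$ be standard normal and
$a_j=j^{-9/10}$. Let $[l,u]=[2,3]$, let $K$ be any kernel satisfying
\textup{(C4)}, and take $b=Mn^{-1/5}/\log n$ with a constant $M>0$. Then
\textup{(C3)}, (\ref{eq:LWb}) and (\ref{eq:Psi}) hold with $p=2$, and
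$\Z_nbn^{-1}=O(1/\log n)$. However, (\ref{eq:gumbel}) fails if $M$ is large
enough.
\end{proposition}

\section{Proofs of Theorems \ref{th:1}--\ref{th:3}}\label{sec:proof}

The letter $C$ stands for positive constants, free of $n$ and $x$, that may
change from line to line. Let $J=[l-1,u+1]$ and $K_x(y)=K((y-x)/b)$. We take
$n$ so large that $Ab<1$; then $K_x$ is supported inside $J$ for $x\in[l,u]$.
Under (\ref{eq:add}),
\begin{equation}\label{eq:q}
q_k(x)=|a_0|^{-1}f_\varepsilon\bigl((x-g(\xi_{k-1}))/a_0\bigr),
\end{equation}
so (C3) implies (C3)$'$. Thus (C3)$'$ is in force throughout. In particular
$f=\E q_k$, $f'=\E q_k'$, and $f$ is Lipschitz and bounded away from zero on
$J$.

Let $\tau_k$ be i.i.d.\ exponential variables with mean 1, independent of
$(\varepsilon_i)$. Define $L_0=0$ and
\[
L_k(x)=\sum_{j=1}^k\tau_jq_j(x),\qquad U_k=L_k(X_k),\qquad k\ge1 .
\]
Since $L_k$ is nondecreasing in $k$,
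\begin{equation}\label{eq:order}
U_k\le L_n(X_k)\ \text{ if }k\le n,\qquad\qquad
U_k\ge L_n(X_k)\ \text{ if }k>n .
\end{equation}
We have $\Delta_n=\sup_{[l,u]}|D_n|$, and we shall compare $D_n$ with $\Pi_n$,
where, for real $m>0$ and always with $b=b_n$,
\begin{align*}
D_n(x)&=\frac1{\sqrt{nb\lambda_Kf(x)}}
\biggl\{\sum_{k=1}^\infty K_x(X_k)\1\{k\le n\}-n\int K_xf\biggr\},\\
\Pi_m(x)&=\frac1{\sqrt{mb\lambda_Kf(x)}}
\biggl\{\sum_{k=1}^\infty K_x(X_k)\1\{U_k\le mf(X_k)\}-m\int K_xf\biggr\}.
\end{align*}

\begin{lemma}\label{le:1}
The points $(X_k,U_k)$, $k\ge1$, form a Poisson process of unit intensity on
$\R\times[0,\infty)$.
\end{lemma}

\begin{lemma}\label{le:2}
We have $\E\sup_J|L_n-nf|^2\le Cv_n$, where \textup{(i)} $v_n=n+\Z_n$ under
(\ref{eq:add}) and \textup{(C3)}, and \textup{(ii)} $v_n=n$ under
\textup{(C2)$'$} and \textup{(C3)$'$}.
\end{lemma}

\begin{lemma}\label{le:3}
Assume \textup{(C1)} and \textup{(C4)}, and let $m/n\to1$. Then for $z\in\R$,
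\[
\Pb\Bigl(\kappa_n\Bigl(\sup_{[l,u]}|\Pi_m|-d_n\Bigr)\le z\Bigr)\to
e^{-2e^{-z}},\qquad
\Pb\Bigl(\kappa_n\Bigl(\sup_{[l,u]}\Pi_m-d_n\Bigr)\le z\Bigr)\to e^{-e^{-z}}.
\]
\end{lemma}

The theorems use only the first limit, with $m=n$. The rest of
Lemma~\ref{le:3} is for Section~\ref{sec:example}.

\begin{proof}[Proofs of Theorems \ref{th:1} and \ref{th:2}]
In both cases $v_nb\log n=o(n)$. So we can choose $w_n>0$ with
\[
v_n=o(w_n^2)\qquad\text{and}\qquad w_n^2\,b\log n=o(n).
\]
By Lemma~\ref{le:2}, the event $\Omega_n=\{\sup_J|L_n-nf|\le w_n\}$ has
probability tending to 1.

Suppose that $X_k\in J$ and that the indicators $\1\{k\le n\}$ and
$\1\{U_k\le nf(X_k)\}$ differ. By (\ref{eq:order}), $U_k$ then lies between
$nf(X_k)$ and $L_n(X_k)$. On $\Omega_n$ this gives $|U_k-nf(X_k)|\le w_n$.

Cover $J$ by consecutive intervals $I_i$ of length $b$, at most $C/b$ in
number, and let
\[
N_i=\#\{k\ge1:\ X_k\in I_i,\ |U_k-nf(X_k)|\le w_n\}.
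\]
The function $K_x$ is bounded, and its support meets at most $2A+2$ of the
intervals. Hence on $\Omega_n$,
\[
\sup_{[l,u]}|D_n-\Pi_n|\le C(nb)^{-1/2}\max_iN_i .
\]
By Lemma~\ref{le:1}, $N_i$ is Poisson with mean at most $2bw_n$, so
$\E e^{N_i}\le e^{4bw_n}$. Markov's inequality yields
\[
\Pb\Bigl(\max_iN_i>4bw_n+\log n\Bigr)\le\frac{C}{nb}\to0 .
\]
Therefore, by the choice of $w_n$ and (C1),
\[
\sup_{[l,u]}|D_n-\Pi_n|
=O_\Pb\biggl(w_n\sqrt{\frac bn}+\frac{\log n}{\sqrt{nb}}\biggr)
=o_\Pb(\log^{-1/2}n).
\]
Since $\kappa_n=O(\log^{1/2}n)$, (\ref{eq:gumbel}) follows from
Lemma~\ref{le:3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Take $p=2$, so that $\theta_{j,2}=\sqrt2|a_j|$. By Karamata's theorem,
$\Theta_{n+k}-\Theta_k\le\Theta_{2n}\le Cn^{1-\beta}|\ell(n)|$ for $|k|\le n$.
For $k>n$ and large $n$, slow variation gives
$\Theta_{n+k}-\Theta_k\le Cnk^{-\beta}|\ell(k)|$. Summing the squares, and
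using Karamata's theorem again,
\begin{equation}\label{eq:Zlrd}
\Z_n=O(n^{3-2\beta}\ell^2(n)).
\end{equation}
So (\ref{eq:Z}) holds and Theorem~\ref{th:1} applies.
\end{proof}

\subsection{Proof of Lemma \ref{le:1}}

The lemma is a form of the construction in Neumann (1998) and Popov and
Teixeira (2015). We verify it with the exponential martingale familiar from
time changes of point processes. Let $\phi:\R\times[0,\infty)\to[0,1]$ be a
Borel function with bounded support. Put
\[
h_k(s)=\int\phi\bigl(x,L_{k-1}(x)+sq_k(x)\bigr)q_k(x)\,dx,\qquad
H_k(s)=\int_0^sh_k(t)\,dt .
\]
By Fubini's theorem, $H_k(s)$ is the integral of $\phi$ over the region
between the graphs of $L_{k-1}$ and $L_{k-1}+sq_k$. In particular
$0\le H_k\le\iint\phi$. Given
$\mathcal F_{k-1}=\sigma(\xi_{k-1},\tau_1,\ldots,\tau_{k-1})$, the functions
$L_{k-1}$ and $q_k$ are fixed and $(X_k,\tau_k)$ has density $q_k(x)e^{-s}$.
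Hence
\[
\E\bigl[\{1-\phi(X_k,U_k)\}e^{H_k(\tau_k)}\,\big|\,\mathcal F_{k-1}\bigr]
=\int_0^\infty\{1-h_k(s)\}e^{H_k(s)-s}\,ds
=\Bigl[-e^{H_k(s)-s}\Bigr]_0^\infty=1 .
\]
Conditioning successively, we get
\[
\E\biggl[\,\prod_{k=1}^n\{1-\phi(X_k,U_k)\}\,
\exp\biggl(\int_\R\int_0^{L_n(x)}\phi(x,y)\,dy\,dx\biggr)\biggr]=1 .
\]
For each $x$, the ergodic theorem gives $L_n(x)/n\to f(x)>0$ almost surely. So
almost surely $L_n(x)\uparrow\infty$ for almost every $x$, and by bounded
convergence
\[
\E\prod_{k=1}^\infty\{1-\phi(X_k,U_k)\}=\exp\Bigl(-\iint\phi\Bigr).
\]
Take $\phi=\sum_i(1-z_i)\1_{\mathcal A_i}$, with $0<z_i<1$ and finitely many
disjoint bounded Borel sets $\mathcal A_i$. The identity says that the numbers
of points in these sets have the joint generating function of independent
Poisson variables whose means are the areas of the sets. \qed

\subsection{Proof of Lemma \ref{le:2}}

We use projections, as in Wu (2005) and Liu and Wu (2010). For $\psi\in
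C^1(J)$, averaging $\psi^2(x)\le\psi^2(y)+2\int_J|\psi\psi'|$ over $y\in J$
gives
\begin{equation}\label{eq:sob}
\sup_J\psi^2\le2\int_J\{\psi^2+(\psi')^2\}.
\end{equation}
It thus suffices to bound the variances of $L_n(x)$ and $L_n'(x)$ by $Cv_n$.
Fix $x$, and let $V_k$ denote either $q_k(x)$ or $q_k'(x)$. We must bound the
variance of $\sum_{k\le n}(\tau_k-1)V_k+\sum_{k\le n}V_k$. The first sum has
orthogonal terms, so its variance is at most $B^2n$.

For the second, let $\cP_j=\E(\cdot\,|\,\xi_j)-\E(\cdot\,|\,\xi_{j-1})$ and
$\omega_k=\|\cP_0V_k\|_2$. Note that $\omega_k=0$ for $k\le0$. The $\cP_j$ are
orthogonal projections, and $V_k-\E V_k=\sum_{j<k}\cP_jV_k$. By stationarity,
\begin{equation}\label{eq:var}
\Var\Bigl(\sum_{k=1}^nV_k\Bigr)
=\sum_{j<n}\Bigl\|\sum_{k=1}^n\cP_jV_k\Bigr\|_2^2
\le\sum_{j<n}\Bigl(\sum_{k=1}^n\omega_{k-j}\Bigr)^2 .
\end{equation}
Also, for $k\ge1$ and bounded measurable $\Phi$, we have
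$\cP_0\Phi(\xi_k)=\E[\Phi(\xi_k)-\Phi(\xi_k')\,|\,\xi_0]$, and so
\begin{equation}\label{eq:couple}
\|\cP_0\Phi(\xi_k)\|_2\le\|\Phi(\xi_k)-\Phi(\xi_k')\|_2 .
\end{equation}

(i) By (\ref{eq:q}), $V_k$ is a bounded Lipschitz function of $g(\xi_{k-1})$.
For $k\ge1$, replacing $\varepsilon_0$ by its copy changes $g(\xi_{k-1})$ by
$X_k'-X_k$. Hence (\ref{eq:couple}) gives
\[
\omega_k\le C\|\min(1,|X_k-X_k'|)\|_2\le C\theta_{k,p'}^{p'/2},
\]
and (\ref{eq:var}) is at most
$C\sum_{j<n}(\Theta_{n-j}-\Theta_{-j})^2\le C\Z_n$.

(ii) Let $F_k(y)=\Pb(X_k\le y\,|\,\xi_{k-1})$, so that
$\cP_0F_k(y)=\cP_0\1\{X_k\le y\}$ for $k\ge1$. By (\ref{eq:couple}), for all
$t>0$,
\[
\|\cP_0F_k(y)\|_2^2\le\Pb(|X_k-y|\le t)+\Pb(|X_k-X_k'|>t)
\le2Bt+(\theta_{k,p}/t)^p .
\]
With $t=\rho^{k/2}$ we obtain $\sup_y\|\cP_0F_k(y)\|_2\le C\rho_1^{3k}$ for
some $\rho_1\in(0,1)$. By Taylor's formula and (C3)$'$, $q_k(x)$ and $q_k'(x)$
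are within $Bh$ of
\[
\frac{F_k(x+h)-F_k(x)}{h}\qquad\text{and}\qquad
\frac{F_k(x+h)-2F_k(x)+F_k(x-h)}{h^2},
\]
respectively. Thus $\omega_k\le Ch^{-2}\rho_1^{3k}+Bh$ for $0<h\le1$, and
$h=\rho_1^k$ gives $\omega_k\le C\rho_1^k$. So (\ref{eq:var}) is at most
$n(\sum_k\omega_k)^2\le Cn$. \qed

\subsection{Proof of Lemma \ref{le:3}}\label{sec:poisson}

Dependence plays no role in this lemma. The argument is that of Bickel and
Rosenblatt (1973), applied to a Poisson sample, and we include it to cover all
bandwidths in (C1). It uses two classical theorems.

\medskip\noindent
(A) [Koml\'os, Major and Tusn\'ady (1975, 1976); see Ethier and Kurtz (1986),
Chapter 7, Section 5.] A unit-rate Poisson process $N$ and a standard Brownian
motion $\mathbb B$ can be defined on one probability space so that
$\sup_{0\le t\le T}|N(t)-t-\mathbb B(t)|=O_\Pb(\log T)$ as $T\to\infty$.

\medskip\noindent
(B) [Bickel and Rosenblatt (1973), Appendix; Leadbetter, Lindgren and
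Rootz\'en (1983), Chapter 12; for $|\zeta|$ see also Theorem A in Tan,
Hashorva and Peng (2012).] Let $\zeta$ be a centered stationary Gaussian
process with continuous paths. Suppose that its covariance $r$ has compact
support, that $|r(t)|<1$ for $t\ne0$, and that
$r(t)=1-C_0|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, with $C_0>0$ and
$\alpha\in\{1,2\}$. Let $\mathcal H_1=1$, $\mathcal H_2=\pi^{-1/2}$,
$\kappa=(2\log T)^{1/2}$ and
\[
d=\kappa+\kappa^{-1}\log\bigl\{(2\pi)^{-1/2}C_0^{1/\alpha}\mathcal H_\alpha
\kappa^{2/\alpha-1}\bigr\}.
\]
As $T\to\infty$, the distribution functions of
$\kappa(\sup_{[0,T]}|\zeta|-d)$ and $\kappa(\sup_{[0,T]}\zeta-d)$ converge to
$e^{-2e^{-z}}$ and $e^{-e^{-z}}$, respectively.

\medskip
By Lemma~\ref{le:1}, the $X_k\in J$ with $U_k\le mf(X_k)$ form a Poisson
process with intensity $mf$. Only the law of $\Pi_m$ matters, so we may take
their counting function to be $N(mF(y))$, where $F(y)=\int_{l-1}^yf$. We can
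write $\mathbb B(mF(y))=\sqrt m\int_{l-1}^y\sqrt f\,dW$ with a standard
Brownian motion $W$ on $J$ started at $l-1$. By (A),
\[
N(mF(y))-mF(y)=\sqrt m\int_{l-1}^y\sqrt f\,dW+R(y),\qquad
\sup_J|R|=O_\Pb(\log n).
\]
With $\psi_x(y)=K_x(y)\{\sqrt{f(y)}-\sqrt{f(x)}\}$, it follows that
\[
\Pi_m(x)=\frac{\int K_x\,dW}{\sqrt{b\lambda_K}}
+\frac{\int\psi_x\,dW}{\sqrt{b\lambda_Kf(x)}}
+\frac{\int K_x\,dR}{\sqrt{mb\lambda_Kf(x)}} .
\]
On the interval $[x-Ab,x+Ab]$ we have $|K_x|\le C$, $|\psi_x|\le Cb$ and,
almost everywhere, $|K_x'|\le C/b$, $|\psi_x'|\le C$. Integrating by parts
over this interval,
\[
\Bigl|\int\psi_x\,dW\Bigr|\le Cb\sup_J|W|,\qquad
\Bigl|\int K_x\,dR\Bigr|\le C\sup_J|R| .
\]
So, uniformly in $x\in[l,u]$, the last two terms of $\Pi_m(x)$ are
$O_\Pb(\sqrt b+\log n/\sqrt{nb})$. By (C1) this is $o_\Pb(1/\kappa_n)$.

The first term has continuous paths, again by integration by parts. It is
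distributed as the process $\zeta((x-l)/b)$, where $\zeta$ is centered
stationary Gaussian with covariance
\[
r(t)=\frac1{\lambda_K}\int K(s)K(s+t)\,ds
=1-\frac1{2\lambda_K}\int\{K(s+t)-K(s)\}^2\,ds .
\]
Clearly $r$ has compact support. Also $|r(t)|<1$ for $t\ne0$ by the
Cauchy--Schwarz inequality, since $K$ is not a multiple of a translate of
itself. In the last integral, the two intervals of length $|t|$ on which
exactly one of $s$ and $s+t$ lies in $[-A,A]$ contribute
$|t|\{K^2(-A)+K^2(A)\}+O(t^2)$. The rest contributes $O(t^2)$. Thus
$r(t)=1-K_1|t|+O(t^2)$. If $K_1=0$, then $K$ is Lipschitz on $\R$ and $K_2>0$,
and dominated convergence gives $r(t)=1-K_2t^2+o(t^2)$.

Now apply (B) with $T=\bar b^{-1}$ and $(\alpha,C_0)=(1,K_1)$ or $(2,K_2)$. In
either case $\kappa=\kappa_n$ and $d=d_n$. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:example}

Condition (C3) is clear, and (\ref{eq:LWb}) holds with $\delta_1=1/4$ and
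$\delta_2=1/5$. We have
$\Psi_{n,2}=(2\sum_{j>n}a_j^2)^{1/2}=O(n^{-2/5})$ and $2/5>1/3$, which gives
(\ref{eq:Psi}). By (\ref{eq:Zlrd}), $\Z_n=O(n^{6/5})$, so
$\Z_nb/n=O(1/\log n)$. We show that, with probability bounded away from zero,
$L_n$ lies so far above $nf$ that $\Delta_n$ is shifted.

Let $Y_k=X_k-\varepsilon_k$ and $S_n=\sum_{k=1}^nY_k$. These variables are
centered Gaussian, with $\E Y_0Y_k\asymp k^{-4/5}$ and
$\Var(S_n)\asymp n^{6/5}$. If $\varphi$ is the standard normal density, then
$q_k(x)=\varphi(x-Y_k)$. Put $R_x(y)=\varphi(x-y)-f(x)+f'(x)y$, so that
\[
L_n(x)-nf(x)+f'(x)S_n=\sum_{k=1}^n(\tau_k-1)q_k(x)+\sum_{k=1}^nR_x(Y_k).
\]
We have $\E R_x(Y_0)=0$ and, by Gaussian integration by parts,
$\E Y_0R_x(Y_0)=0$. The Hermite expansion of $R_x$ therefore starts at degree
two or higher, and
\[
|\E R_x(Y_0)R_x(Y_k)|\le\mathsf{Corr}(Y_0,Y_k)^2\,\E R_x^2(Y_0)\le Ck^{-8/5},
\]
which is summable. The same holds for $\partial R_x/\partial x$. By
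(\ref{eq:sob}),
\begin{equation}\label{eq:red}
\sup_J|L_n-nf+f'S_n|=O_\Pb(\sqrt n).
\end{equation}

Let $\sigma^2=\Var(X_0)$. On $J=[1,4]$ we have
$-f'(x)=xf(x)/\sigma^2\ge f(x)/\sigma^2$. Choose $c>0$ so small that
$\Pb(S_n\ge2c\sigma^2n^{3/5})\ge1/3$ for all large $n$, and set
$m=n+cn^{3/5}$. By (\ref{eq:red}), the event
$\Omega_n^+=\{L_n>mf\text{ on }J\}$ satisfies
$\liminf\Pb(\Omega_n^+)\ge1/3$.

On $\Omega_n^+$, (\ref{eq:order}) shows that every $k$ with $X_k\in J$ and
$U_k\le mf(X_k)$ has $k\le n$. Since $K\ge0$, it follows that on this event,
for $x\in[l,u]$,
\[
D_n(x)\ge\sqrt{\frac mn}\,\Pi_m(x)
+\frac{(m-n)\int K_xf}{\sqrt{nb\lambda_Kf(x)}}
\ge\sqrt{\frac mn}\,\Pi_m(x)+c_1\sqrt{\frac M{\log n}},
\]
where $c_1>0$ does not depend on $M$. Let
$\Gamma_n=\kappa_n(\sqrt{m/n}\,\sup_{[l,u]}\Pi_m-d_n)$. As
$\kappa_n^2\sim(2/5)\log n$, for large $n$ we have
\[
\kappa_n(\Delta_n-d_n)\ge\Gamma_n+c_1\sqrt M/2\qquad\text{on }\Omega_n^+ .
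\]
Since $m/n=1+O(n^{-2/5})$, Lemma~\ref{le:3} gives
$\Pb(\Gamma_n\le z)\to e^{-e^{-z}}$. Hence
\[
\liminf_{n\to\infty}\Pb\bigl(\kappa_n(\Delta_n-d_n)>3\bigr)
\ge\frac13-\exp\bigl(-e^{c_1\sqrt M/2-3}\bigr),
\]
which exceeds $1/4$ for large $M$. If (\ref{eq:gumbel}) held, the limit would
be $1-e^{-2e^{-3}}<1/10$. \qed

\begin{thebibliography}{99}

\bibitem{BR73}
\textsc{Bickel, P. J.} and \textsc{Rosenblatt, M.} (1973). On some global
measures of the deviations of density function estimates.
\textit{Ann. Statist.} \textbf{1} 1071--1095.

\bibitem{BGP18}
\textsc{de Bernardini, D. F., Gallesco, C.} and \textsc{Popov, S.} (2018). On
uniform closeness of local times of Markov chains and i.i.d.\ sequences.
\textit{Stochastic Process. Appl.} \textbf{128}. arXiv:1610.02532.

\bibitem{EK86}
\textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986). \textit{Markov
Processes: Characterization and Convergence.} Wiley, New York.

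\bibitem{FY03}
\textsc{Fan, J.} and \textsc{Yao, Q.} (2003). \textit{Nonlinear Time Series.
Nonparametric and Parametric Methods.} Springer, New York.

\bibitem{KMT}
\textsc{Koml\'os, J., Major, P.} and \textsc{Tusn\'ady, G.} (1975, 1976). An
approximation of partial sums of independent RV's and the sample DF. I, II.
\textit{Z. Wahrsch. Verw. Gebiete} \textbf{32} 111--131, \textbf{34} 33--58.

\bibitem{LLR83}
\textsc{Leadbetter, M. R., Lindgren, G.} and \textsc{Rootz\'en, H.} (1983).
\textit{Extremes and Related Properties of Random Sequences and Processes.}
Springer, New York.

\bibitem{LW10}
\textsc{Liu, W.} and \textsc{Wu, W. B.} (2010). Simultaneous nonparametric
inference of time series. \textit{Ann. Statist.} \textbf{38} 2388--2421.
arXiv:1010.4182.

\bibitem{N98}
\textsc{Neumann, M. H.} (1998). Strong approximation of density estimators
from weakly dependent observations by density estimators from independent
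observations. \textit{Ann. Statist.} \textbf{26} 2014--2048.

\bibitem{PT15}
\textsc{Popov, S.} and \textsc{Teixeira, A.} (2015). Soft local times and
decoupling of random interlacements. \textit{J. Eur. Math. Soc.} \textbf{17}
2545--2593.

\bibitem{PRS23}
\textsc{Pr\'evost, A., Rodriguez, P.-F.} and \textsc{Sousi, P.} (2023). Phase
transition for the late points of random walk. arXiv:2309.03192.

\bibitem{R76}
\textsc{Rosenblatt, M.} (1976). On the maximal deviation of $k$-dimensional
density estimates. \textit{Ann. Probab.} \textbf{4} 1009--1015.

\bibitem{THP12}
\textsc{Tan, Z., Hashorva, E.} and \textsc{Peng, Z.} (2012). Asymptotics of
maxima of strongly dependent Gaussian processes. \textit{J. Appl. Probab.}
\textbf{49} 1106--1118.

\bibitem{W05}
\textsc{Wu, W. B.} (2005). Nonlinear system theory: Another look at
dependence. \textit{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.

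\end{thebibliography}
\end{document}
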